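\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,amsthm}

\newcommand{\UP}{\blacktriangle}
\newcommand{\DOWN}{\blacktriangledown}
\newcommand{\Quo}{\operatorname{Quo}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Representation of involution lattices by quasiorders]{Representability of Involution Lattices by Quasiorders is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasiorders on a set, and the compatible quasiorders of an algebra, form a lattice on which inversion is an involution. We prove that no algorithm decides whether a finite involution lattice embeds into the quasiorder lattice of a set, whether it embeds into that of a finite set, or whether it is the quasiorder lattice of an algebra. Thus the theorems of Whitman, Pudl\'ak--T\r{u}ma and Gr\"atzer--Schmidt have no effective counterparts for quasiorders. We also show that the Horn theory of quasiorder lattices is undecidable and that the embeddable involution lattices have no first-order axiomatisation. The results apply to the lattices formed by Nelson algebras of rough sets.
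\end{abstract}

\maketitle

\section{Introduction}

The representation of lattices by equivalences rests on three theorems. P.~M.~Whitman \cite{Whi} proved that every lattice embeds into the lattice of equivalences on a set. P.~Pudl\'ak and J.~T\r{u}ma \cite{PT} showed that a finite set suffices for a finite lattice. G.~Gr\"atzer and E.~T.~Schmidt \cite{GS} proved that every algebraic lattice is the congruence lattice of an algebra. Here we show that the three corresponding problems for quasiorders are undecidable.

Our starting point is rough set theory \cite{Paw}, in which a quasiorder $R$ on $U$ represents a source of knowledge. Writing $R(p)=\{q\mid p\,R\,q\}$, one approximates $X\subseteq U$ by
\[
X^\DOWN=\{p\mid R(p)\subseteq X\}\quad\text{and}\quad X^\UP=\{p\mid R(p)\cap X\neq\emptyset\},
\]
and puts $RS(R)=\{(X^\DOWN,X^\UP)\mid X\subseteq U\}$. J.~J\"arvinen and S.~Radeleczki \cite{JR} solved the representation problem for one quasiorder: up to isomorphism, the algebras $RS(R)$ are exactly the Nelson algebras whose lattice is algebraic.

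We consider the problem for several quasiorders at once. Sources of knowledge are combined by intersection and by the transitive closure of the union, and each $R$ is accompanied by its inverse $R^*=R^{-1}$. These operations make the set $\Quo(U)$ of all quasiorders on $U$ an \emph{involution lattice}, that is, a lattice with an automorphism $^*$ such that $x^{**}=x$. The compatible quasiorders of an algebra $\mathbb{A}$ form an involution lattice $\Quo(\mathbb{A})$ in the same way.

These lattices have been studied by I.~Chajda and A.~G.~Pinus \cite{CP} and by R.~P\"oschel and S.~Radeleczki \cite{PR}, among others. I.~Chajda and G.~Cz\'edli \cite{CC} proved that every distributive involution lattice embeds into some $\Quo(U)$, and that every algebraic involution lattice is the quasiorder lattice of a \emph{partial} algebra. On the other hand, Cz\'edli \cite{Cz} found a Horn sentence that holds in every $\Quo(U)$ but not in every involution lattice. This leaves the problem of describing the involution lattices that can be represented. Our main result shows that there is no effective description, even of the finite ones.

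\begin{theorem}\label{Thm:Main}
Each of the following properties of a finite involution lattice $L$ is undecidable:
\begin{enumerate}[\rm (a)]
\item $L$ embeds into $\Quo(U)$ for some set $U$;
\item $L$ embeds into $\Quo(U)$ for some finite set $U$;
\item $L\cong\Quo(\mathbb{A})$ for some algebra $\mathbb{A}$.
\end{enumerate}
\end{theorem}

We also prove that the Horn theory of the lattices $\Quo(U)$ is undecidable, both for arbitrary and for finite $U$, and that the class of involution lattices with property (a) is not first-order axiomatisable. By contrast, the Horn theory of equivalence lattices is that of all lattices, which is decidable in polynomial time \cite{Cos}.

The closest undecidability results concern algebras of relations. R.~Hirsch and I.~Hodkinson \cite{HH} proved that representability of finite relation algebras is undecidable; see \cite{HJS} for smaller signatures containing composition, and \cite{San} for an application to relational lattices. Composition is not available to us, and the inverse is the only operation added to those of Whitman's theorem. The preprint \cite{OAI} proves undecidability for congruence lattices of finite algebras. We do not use it, and we do not treat (c) with $\mathbb{A}$ required to be finite.

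Section~\ref{Sec:Prelim} collects the known facts that we need. Section~\ref{Sec:Signed} restates the word problem for groups in terms of simplicial complexes, and Section~\ref{Sec:System} translates it into inequalities between quasiorders. In Section~\ref{Sec:Bounded} we solve these inequalities in lattices of computably bounded size. Theorem~\ref{Thm:Main} and its corollaries are proved in Section~\ref{Sec:Proof}.

\section{Preliminaries}\label{Sec:Prelim}

Embeddings of involution lattices preserve $\vee$, $\wedge$ and $^*$. Unlike the negation of a Nelson algebra, $^*$ preserves the order. The least element of $\Quo(U)$ is the identity relation $\Delta$. A pair $(p,q)$ lies in $R\vee S$ if and only if there is a finite path from $p$ to $q$ with steps in $R\cup S$. If $\mathbb{A}$ is an algebra with universe $U$, then $\Quo(\mathbb{A})$ is an involution sublattice of $\Quo(U)$.

\begin{remark}\label{Rem:Factor}
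For an equivalence $E$ on $U$, the quasiorders containing $E$ form an involution sublattice of $\Quo(U)$ isomorphic to $\Quo(U/E)$.
\end{remark}

Part (a) of the next theorem is due to P.~S.~Novikov \cite{Nov} and W.~W.~Boone \cite{Boo}. Part (b) is due to A.~M.~Slobodskoi \cite{Slob}; for this formulation, see \cite[Theorem~2.1]{BW}.

\begin{theorem}\label{Thm:Groups}
\begin{enumerate}[\rm (a)]
\item There is a finitely presented group in which it is undecidable whether a given word is non-trivial.
\item There is a finitely presented group in which it is undecidable whether a given word is non-trivial in some finite quotient.
\end{enumerate}
\end{theorem}

We need two facts about trees. Finitely many pairwise intersecting subtrees of a tree have a common vertex. Secondly, let $G^+$ be the free product of a group $G$ and the free group on a set $D$. Then the graph with vertex set $G^+/G$ and one edge from $gG$ to $gdG$ for each $(g,d)\in G^+\times D$ is a tree, called the \emph{Bass--Serre tree} \cite{Ser}.

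\section{Signed Complexes and Their Realisations}\label{Sec:Signed}

A \emph{signed complex} is a finite connected simplicial complex $K$ of dimension at most two, with a map $\omega$ from its $2$-simplices to $\Z_2$. For $\{v,v',v''\}\in K$ we write $\omega(v,v',v'')$ for the value of $\omega$, taken to be $0$ if the three vertices are not distinct.

A \emph{realisation} of $K$ in a group $H$ consists of a central element $j$ of order two and elements $g_{vv'}\in H$, for $\{v,v'\}\in K$, such that
\begin{equation}\label{Eq:Real}
g_{vv'}\,g_{v'v''}=g_{vv''}\,j^{\omega(v,v',v'')}\qquad\text{whenever }\{v,v',v''\}\in K.
\end{equation}
Repeated vertices are allowed, so $g_{vv}=1$ and $g_{v'v}=g_{vv'}^{-1}$. The realisation is \emph{finite} if $H$ is. The use of a central involution as a test element is familiar from the work of W.~Slofstra \cite{Slof}.

\begin{proposition}\label{Prop:Encode}
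From a finitely presented group $\Gamma$ and a word $w$ one can compute a signed complex $K$ such that:
\begin{enumerate}[\rm (a)]
\item $K$ has a realisation if and only if $w\neq1$ in $\Gamma$;
\item $K$ has a finite realisation if and only if $w\neq1$ in some finite quotient of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add to the presentation two generators $s,t$ and the relator $c=[[w,s],t]$, where $[a,b]=aba^{-1}b^{-1}$. Let $K$ be a triangulation of the resulting presentation complex having a $2$-simplex $\theta$ in the interior of the cell of $c$. Put $\omega=1$ on $\theta$ and $\omega=0$ elsewhere. The complex $K\setminus\{\theta\}$ has fundamental group $\Gamma'=\Gamma*F(s,t)$, and the boundary of $\theta$ represents a conjugate of $c^{\pm1}$.

Elements $g_{vv'}\in H$ satisfying \eqref{Eq:Real} on $K\setminus\{\theta\}$ define a homomorphism $\Gamma'\to H$ by multiplication along edge paths, and every homomorphism arises in this way. The equations for $\theta$ say that $c$ is sent to $j$. Thus $K$ has a realisation in $H$ if and only if some homomorphism $\Gamma'\to H$ sends $c$ to a central element of order two. Such a homomorphism does not kill $w$.

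Conversely, let $w\neq1$ in a quotient $H_0$ of $\Gamma$. Let $M=\Z_2^{H_0}$, and let $\chi_g\in M$ be the characteristic function of $\{g\}$. The group $H_0$ acts on $M$ by translation, and so on $M\times\Z_2$. Define further permutations of $M\times\Z_2$ by
\[
s(m,i)=(m+\chi_1,i),\quad t(m,i)=(m,i+m(1)),\quad j(m,i)=(m,i+1).
\]
Then $[w,s]$ adds $\chi_w+\chi_1$ to $m$, which changes $m(1)$. Hence $c$ acts as $j$. The element $j$ is central in the group generated by all these permutations, and this group is finite if $H_0$ is.
\end{proof}

An \emph{arrow} from $v$ to $v'$ is a triple $a=(v,\eps,v')$ with $\{v,v'\}\in K$ and $\eps\in\Z_2$. We put $a^{-1}=(v',\eps,v)$, $1_v=(v,0,v)$ and $j_v=(v,1,v)$. If $b=(v',\delta,v'')$ and $\{v,v',v''\}\in K$, we define
\[
a\cdot b=(v,\ \eps+\delta+\omega(v,v',v''),\ v'').
\]

\begin{lemma}\label{Lem:Relations}
Let a non-empty set $Z_v$ be given for each vertex $v$, and a relation $Q_a\subseteq Z_v\times Z_{v'}$ for each arrow $a$ from $v$ to $v'$. Suppose that:
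\begin{enumerate}[\rm ({Q}1)]
\item for every $q\in Z_{v'}$ there is $p$ with $p\,Q_a\,q$;
\item if $a\cdot b$ is defined and $p\,Q_a\,q\,Q_b\,r$, then $p\,Q_{a\cdot b}\,r$;
\item $Q_{1_v}\cap Q_{j_v}=\emptyset$ for all $v$.
\end{enumerate}
Then $K$ has a realisation. If the sets $Z_v$ are finite, it has a finite realisation.
\end{lemma}

\begin{proof}
A \emph{walk} is a non-empty sequence of consecutive arrows. Write $W\Rightarrow W'$ if $W'$ is obtained from $W$ by zero or more replacements of two neighbouring arrows $a,b$ by $a\cdot b$. If $W\Rightarrow M$ and $W'\Rightarrow M$, then
\[
W\,W'^{-1}\,W'\Rightarrow W\quad\text{and}\quad W\,W'^{-1}\,W'\Rightarrow M\,M^{-1}\,W'\Rightarrow W'.
\]
It follows that having a common $\Rightarrow$-predecessor is a transitive relation on walks. It is therefore the equivalence generated by $\Rightarrow$, and its classes form a groupoid under concatenation.

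Suppose that $W\Rightarrow1_v$ and $W\Rightarrow j_v$. By (Q1), the composite of the relations $Q_a$ along $W$ is non-empty. By (Q2), it is contained in $Q_{1_v}\cap Q_{j_v}$, contrary to (Q3). Hence $j_v\neq1_v$ in the groupoid. Also $j_v\cdot j_v=1_v$, and $j_v\cdot a=a\cdot j_{v'}$ for each arrow $a$ from $v$ to $v'$. Fix a vertex $v_0$ and walks $P_v$ from $v_0$ to $v$. Then $j=j_{v_0}$ and $g_{vv'}=P_v\,(v,0,v')\,P_{v'}^{-1}$ realise $K$ in the vertex group $H$ at $v_0$.

Now let the sets $Z_v$ be finite. Write $\prec$ for the transitive relations $Q_{1_v}$, and call $q$ \emph{initial} if $p\prec q$ implies $q\prec p$. By (Q1) and finiteness, every point has an initial $\prec$-predecessor, and $\prec$ is an equivalence on the initial points. For an arrow $a$ from $v$ to $v'$ and an initial $q\in Z_{v'}$, conditions (Q1) and (Q2) give an initial $p$ with $p\,Q_a\,q$. Put $\varphi_a([q])=[p]$, where brackets denote classes.

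This is well defined. Indeed, let $p'\,Q_a\,q'\prec q$ and choose $r$ with $r\,Q_{a^{-1}}\,p$. Then $r\prec q$, so $q\prec r$. Hence $p'\,Q_a\,r\,Q_{a^{-1}}\,p$ and $p'\prec p$.

We have $\varphi_a\varphi_b=\varphi_{a\cdot b}$, and $\varphi_{1_v}$ is the identity. Thus $H$ acts on the finite set of initial classes of $Z_{v_0}$. By (Q3), $j$ acts non-trivially, so $K$ is realised in the image of $H$.
\end{proof}

\section{Inequalities for Quasiorders Determined by Signed Complexes}\label{Sec:System}

Fix a signed complex $K$. A \emph{sort} is a pair $\alpha=(v,i)$, where $v$ is a vertex and $1\leq i\leq6$; we say that $\alpha$ lies over $v$. Let $I$ be the set of sorts, and fix $\iota\in I$. Two distinct sorts are \emph{linked}, and three distinct sorts form a \emph{triangle}, if the vertices under them form a simplex, with repetitions allowed. Any two linked sorts belong to a triangle. We apply $\omega$ and $g$ to sorts through the vertices under them.

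The system $\Sigma(K)$ has the unknowns $z,e,f,h$, an unknown $x_\alpha$ for each sort, and an unknown $y^\eps_{\alpha\beta}$ for each ordered pair of linked sorts and each $\eps\in\Z_2$. We abbreviate $y^\eps_{\alpha\beta}\vee x_\beta$ by $\hat y^\eps_{\alpha\beta}$. The \emph{splitting triples} are $(e,x_\iota,f)$ and all $(x_\beta,x_\alpha,y^\eps_{\alpha\beta})$.

The system says, first, that $z^*=z$ and that $z$ is below every unknown. For each splitting triple $(x,x',y)$ it contains:
\begin{enumerate}[({S}1)]
\item $x\leq x'\vee y$;
\item $(x'\vee y\vee h)\wedge(y^*\vee e)\leq e$;
\item $y\wedge(e\vee e^*)\leq z$;
\item $(x'\vee y\vee h)\wedge((x')^*\vee e)\leq h$.
\end{enumerate}
Finally, it contains the following inequalities, for linked $\alpha,\beta$ in (S5) and (S7), for triangles $\{\alpha,\beta,\gamma\}$ in (S6), and for all $\alpha\neq\beta$ in (S8):
\begin{enumerate}[({S}1)]
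\setcounter{enumi}{4}
\item $(x_\alpha\vee y^\eps_{\alpha\beta})\wedge(x_\alpha^*\vee x_\beta)\leq\hat y^\eps_{\alpha\beta}$;
\item $(\hat y^\eps_{\alpha\beta}\vee\hat y^\delta_{\beta\gamma})\wedge(x_\alpha^*\vee x_\gamma)\leq\hat y^{\eps+\delta+\omega(\alpha,\beta,\gamma)}_{\alpha\gamma}$;
\item $\hat y^0_{\alpha\beta}\wedge\hat y^1_{\alpha\beta}\leq x_\beta$;
\item $x_\alpha\wedge(x_\beta\vee x_\beta^*)\leq z$.
\end{enumerate}
A solution in an involution lattice is \emph{proper} if $e\neq z$.

Inequality (S1) provides paths whose length we cannot control. The next proof uses only the first step of each path, and (S2) and (S3) determine what kind of step it is.

\begin{proposition}\label{Prop:Force}
If $\Sigma(K)$ has a proper solution in $\Quo(U)$, then $K$ has a realisation. If $U$ is finite, then $K$ has a finite realisation.
\end{proposition}

\begin{proof}
By Remark~\ref{Rem:Factor}, we may assume that $z=\Delta$. Fix $(u,t)\in e$ with $u\neq t$, and put
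\[
Y_\alpha=\{p\in U\mid p\neq u,\ (u,p)\in x_\alpha,\ (p,t)\in h\}.
\]
These sets are disjoint by (S8), so each of their points has a sort.

Let $(x,x_\alpha,y)$ be a splitting triple, and let $q\neq u$ satisfy $(u,q)\in x$ and $(q,t)\in h$. We claim that
\begin{equation}\label{Eq:Step}
\text{there is $p\in Y_\alpha$ with $(p,q)\in x_\alpha\vee y$.}
\end{equation}
By (S1), there is a path from $u$ to $q$ with steps in $x_\alpha\cup y$. Let $p$ be its first point different from $u$. Then $(p,q)\in x_\alpha\vee y$ and $(p,t)\in x_\alpha\vee y\vee h$. If $(u,p)\in y$, then $(p,t)\in y^*\vee e$, and (S2) gives $(p,t)\in e$. Hence $(u,p)\in y\wedge(e\vee e^*)$, contrary to (S3). Therefore $(u,p)\in x_\alpha$. Now $(p,t)\in x_\alpha^*\vee e$, and (S4) gives $(p,t)\in h$. This proves \eqref{Eq:Step}. Taking the triple $(e,x_\iota,f)$ and $q=t$, we see that $Y_\iota\neq\emptyset$.

For $p\in Y_\alpha$ and $q\in Y_\beta$ with $\alpha,\beta$ linked, write $p\to_\eps q$ if $(p,q)\in\hat y^\eps_{\alpha\beta}$. The path through $u$ shows that $(p,q)\in x_\alpha^*\vee x_\beta$ always holds. We obtain:
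\begin{enumerate}[\rm (i)]
\item if $\alpha,\beta$ are linked, $q\in Y_\beta$ and $\eps\in\Z_2$, then $p\to_\eps q$ for some $p\in Y_\alpha$;
\item if $p\to_\eps q\to_\delta r$ and the sorts $\alpha,\beta,\gamma$ of these points form a triangle, then $p\to_{\eps+\delta+\omega(\alpha,\beta,\gamma)}r$;
\item $p\to_0q$ and $p\to_1q$ never both hold.
\end{enumerate}
Here (i) follows from \eqref{Eq:Step} and (S5), and (ii) from (S6). If (iii) failed, (S7) would give $(p,q)\in x_\beta$, so that $(u,p)\in x_\alpha\wedge(x_\beta\vee x_\beta^*)$, contrary to (S8). Since $K$ is connected, (i) shows that every $Y_\alpha$ is non-empty.

Let $Z_v$ be the set of triples $(p_1,p_2,p_3)$ of points of three distinct sorts over $v$ such that $p_1\to_0p_2\to_0p_3$. It is non-empty by (i), and $p_1\to_0p_3$ by (ii). For $a=(v,\eps,v')$, let $(p_1,p_2,p_3)\,Q_a\,(q_1,q_2,q_3)$ mean that $p_i\to_\eps q_k$ whenever $p_i$ and $q_k$ have different sorts.

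For (Q1), take three sorts over $v$ different from those of $q_1,q_2,q_3$. By (i), there are points of these sorts with $p_1\to_0p_2\to_0p_3\to_\eps q_1$. Then (ii) gives $p_i\to_\eps q_k$ for all $i,k$. For (Q2), given $p_i$ and $r_l$ of different sorts, apply (ii) to a point $q_k$ of the middle triple whose sort differs from both. Condition (Q3) follows from (iii). Lemma~\ref{Lem:Relations} completes the proof.
\end{proof}

To construct solutions we use labelled graphs. A \emph{configuration} is a disjoint union $U$ of non-empty \emph{layers} $U_0$ and $U_\alpha$, $\alpha\in I$, with directed edges labelled $x_\alpha$ from $U_0$ to $U_\alpha$ and directed edges labelled $y^\eps_{\alpha\beta}$ from $U_\alpha$ to $U_\beta$. The points of $U_0$ are \emph{apices}, and the others are \emph{nodes}. A \emph{square} consists of four edges
\[
o\xrightarrow{x_\alpha}p\xrightarrow{y^\eps_{\alpha\beta}}q\xrightarrow{y^\delta_{\beta\gamma}}r\xleftarrow{x_\gamma}o,
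\]
where $\{\alpha,\beta,\gamma\}$ is a triangle. We require the following.
\begin{enumerate}[({C}1)]
\item An $x_\iota$-edge leaves every apex. For each $x_\beta$-edge $(o,q)$ and each label $y^\eps_{\alpha\beta}$, there are an $x_\alpha$-edge $(o,p)$ and a $y^\eps_{\alpha\beta}$-edge $(p,q)$.
\item In every square, $(p,r)$ is an edge labelled $y^{\eps+\delta+\omega(\alpha,\beta,\gamma)}_{\alpha\gamma}$.
\item No pair has both labels $y^0_{\alpha\beta}$ and $y^1_{\alpha\beta}$.
\end{enumerate}

Let $U'$ be a copy of $U$ with all edges reversed, and call $V=U\cup U'$ the \emph{double} of $U$. Interpret each label as the union of $\Delta$ and its edges in both halves, and put
\[
z=\Delta,\quad e=\Delta\cup(U_0\times U_0'),\quad f=\Delta\cup(U_\iota\times U_\iota'),\quad h=\Delta\cup(U\times U').
\]
These relations are quasiorders, because none of them contains two consecutive pairs outside $\Delta$.

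\begin{lemma}\label{Lem:Double}
These quasiorders form a proper solution of\/ $\Sigma(K)$ in $\Quo(V)$.
\end{lemma}

\begin{proof}
Clearly $e\neq z$, and (S1) follows from (C1). In the rest of the proof we consider only pairs of distinct points.

Let $(x,x',y)$ be a splitting triple. The relation $e$ involves only apices and $y$ only nodes. This gives (S3) and $y^*\vee e=y^*\cup e$. The relation $x'\vee y\vee h$ contains no pair from $U'$ to $U$, and inside either half the edges of $x'$ and $y$ form no directed cycle. Hence $x'\vee y\vee h$ is antisymmetric, and contains no pair of $y^*$ or of $(x')^*$. This gives (S2). It also gives (S4), since a pair of $(x')^*\vee e$ lies in $(x')^*$ or in $U\times U'$.

It suffices to check (S5)--(S8) in $U$, because inversion is an automorphism. A pair in $x_\alpha^*\vee x_\beta$ is an $x_\beta$-edge, or leads from $U_\alpha$ to $U_0$, or leads from $U_\alpha$ through an apex to $U_\beta$. The relation $x_\alpha\vee y^\eps_{\alpha\beta}$ contains no pair of the second kind, and its pairs from $U_\alpha$ to $U_\beta$ are $y^\eps_{\alpha\beta}$-edges. This proves (S5). In the same way, a pair on the left of (S6) is an $x_\gamma$-edge or the pair $(p,r)$ of a square, so (C2) applies. Since $\hat y^\eps_{\alpha\beta}=y^\eps_{\alpha\beta}\cup x_\beta$, (S7) follows from (C3). Finally, $x_\beta\vee x_\beta^*$ involves no point of $U_\alpha$, which gives (S8).
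\end{proof}

We call a configuration \emph{tight} if in every square $(o,q)$ is also an $x_\beta$-edge. An action of a group on a configuration is \emph{edge-transitive} if it preserves layers and labelled edges, and is transitive on each layer and on the edges with each given label.

\begin{example}\label{Exa:Base}
Let $K$ be realised in $H$. Take one apex $o$ and the layers $U_\alpha=H\times\{\alpha\}$. Join $o$ to every point of $U_\alpha$ by an $x_\alpha$-edge, and $(k,\alpha)$ to $(kg_{\alpha\beta}j^\eps,\beta)$ by a $y^\eps_{\alpha\beta}$-edge. By \eqref{Eq:Real} and $j\neq1$, this is a tight configuration. The action of $H$ by left multiplication is edge-transitive.
\end{example}

\section{Solutions in Lattices of Bounded Size}\label{Sec:Bounded}

Example~\ref{Exa:Base} gives no control over the lattice generated by the solution. We need a bound on its size that can be computed from $K$ alone. We first treat finite sets.

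\begin{proposition}\label{Prop:Finite}
If $K$ has a finite realisation, then for some finite set $V$ the system $\Sigma(K)$ has a proper solution in an involution sublattice of $\Quo(V)$ whose size is bounded by a computable function of $K$.
\end{proposition}

\begin{proof}
Let $K$ be realised in a finite group $H$. Passing to $H\times\Z_3$, we may assume that $|H|\geq6$. Let $\Pi$ be the group of all permutations of $H$ commuting with multiplication by $j$. As $j$ is central, $\Pi$ contains all left and right translations. Put $d(k,l)=\eps$ if $l=kj^\eps$, and $d(k,l)=\infty$ if there is no such $\eps$. Two tuples over $H$ are in the same $\Pi$-orbit if and only if the values of $d$ on corresponding pairs of entries agree.

Let $T$ be the set of triangles and $T_\alpha$ the set of those containing $\alpha$. Choose a member $\sigma_0$ of each $\sigma\in T$. Put
\[
G=\Pi^T,\qquad U_0=G,\qquad U_\alpha=H^{T_\alpha},
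\]
the layers being regarded as disjoint. The \emph{position} of $p\in U_\alpha$ relative to an apex $o=(o_\sigma)_{\sigma\in T}$ is the tuple $k\in H^{T_\alpha}$ defined by
\[
p(\sigma)=o_\sigma(k_\sigma\,g_{\alpha\sigma_0}).
\]
For fixed $o$, each tuple is the position of exactly one node of $U_\alpha$. If $q\in U_\beta$ has position $l$ relative to $o$ and $\sigma\in T_\alpha\cap T_\beta$, then \eqref{Eq:Real} gives
\begin{equation}\label{Eq:Pos}
q(\sigma)=p(\sigma)\,j^{\eps+\omega(\alpha,\beta,\sigma_0)}\iff l_\sigma=k_\sigma\,g_{\alpha\beta}\,j^\eps.
\end{equation}
Let $(o,p)$ be an $x_\alpha$-edge if the position $k$ is constant. For linked $\alpha,\beta$, let $(p,q)$ be a $y^\eps_{\alpha\beta}$-edge if the left side of \eqref{Eq:Pos} holds for all $\sigma\in T_\alpha\cap T_\beta$.

This is a configuration. Condition (C1) follows from \eqref{Eq:Pos}, and (C3) holds since linked sorts share a triangle. In a square, $p$ and $r$ have constant positions, say with values $k$ and $m$. Applying \eqref{Eq:Pos} twice at $\sigma=\{\alpha,\beta,\gamma\}$ gives $m=kg_{\alpha\beta}g_{\beta\gamma}j^{\eps+\delta}$, and (C2) follows from \eqref{Eq:Real} and \eqref{Eq:Pos}.

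The group $G$ acts on $U_0$ by left multiplication and on nodes coordinatewise. It preserves positions and is transitive on each layer. So $G\times G$ acts on the double $V$, one factor on each half. We divide $V\times V$ into invariant \emph{classes}, as follows.
\begin{itemize}
\item For nodes $p\in U_\alpha$ and $q\in U_\beta$, the class of $(p,q)$ is given by $\alpha$, $\beta$ and the values $d(p(\sigma),q(\sigma))$, $\sigma\in T_\alpha\cap T_\beta$. These classes are orbits.
\item For an apex $o\in U_0$ and $p\in U_\alpha$ of position $k$, the class of $(o,p)$ is given by $\alpha$ and the $\Pi$-orbit of $k$. Its inverse is the class of $(p,o)$.
\item The set $U_0\times U_0$ has two classes, the diagonal and the rest.
\item The classes in $U'$ are the copies of those in $U$. Between the halves, the classes are the products of two layers, and these are orbits.
\end{itemize}
There are at most $4(|I|+1)^2\,3^{|T|^2}$ classes. Let $L$ be the set of quasiorders on $V$ that are unions of classes. It is closed under $\wedge$ and $^*$, and contains the solution of Lemma~\ref{Lem:Double}. It remains to prove that $L$ is closed under joins. We need two observations about $U$.

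\medskip\noindent
(A) \emph{Let $o,o'$ be apices and $p,q,q'$ nodes, with $(o',q')$ in the class of $(o,q)$. Then there is $p'$ such that $(o',p')$ is in the class of $(o,p)$ and $(p',q')$ is in the class of $(p,q)$.}

Let $p\in U_\alpha$ and $q\in U_\beta$ have positions $k$ and $l$ relative to $o$. If $T_\alpha\cap T_\beta=\emptyset$, let $p'$ have position $k$ relative to $o'$. Otherwise $g_{\alpha\beta}$ is defined, and by \eqref{Eq:Pos} the class of $(p,q)$ is given by the values $d(k_\sigma g_{\alpha\beta},l_\sigma)$. The position of $q'$ relative to $o'$ is $(\pi(l_\sigma))_\sigma$ for some $\pi\in\Pi$. The node $p'$ with position
\[
k'_\sigma=\pi(k_\sigma g_{\alpha\beta})\,g_{\alpha\beta}^{-1}\qquad(\sigma\in T_\alpha)
\]
relative to $o'$ has both required properties.

\medskip\noindent
(B) \emph{If an invariant quasiorder $\rho$ contains a class $C\subseteq U_0\times U_\alpha$ and a class $C'\subseteq U_\alpha\times U_0$, then it contains $U_0\times U_0$.}

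The set $M=\{m\in G\mid(1,m)\in\rho\}$ is closed under multiplication, so it is a subgroup of the finite group $G$. Let $(1,p)\in C$, and choose $o$ with $(p,o)\in C'$. Then $mo\in M$ for every $m$ fixing $p$, and so $M$ contains the stabiliser of $p$. Translating the position of $p$ on the left keeps $(1,p)$ in $C$, and gives any chosen coordinate $p(\sigma)$ an arbitrary value. Thus $M$ contains all point stabilisers in each factor $\Pi$ of $G$. Now $\Pi$ is generated by permutations supported on at most two cosets of $\{1,j\}$, and these have fixed points as $|H|\geq6$. Hence $M=G$, which proves (B).

\medskip
Let $\rho_0$ be the union of two members of $L$, and let $\rho$ be its transitive closure. As $\rho$ is invariant, it contains each orbit that it meets. So we need only consider pairs that involve an apex and lie in one half, say $U$. If $U_0\times U_0\subseteq\rho$, then $\rho$ contains or avoids each of $U_0\times U_\alpha$ and $U_\alpha\times U_0$, and we are done. Assume that $U_0\times U_0\nsubseteq\rho$. Then $\rho_0$ relates no two distinct points of $U_0$.

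Let $(o,q)\in\rho$, where $o\in U_0$ and $q\in U\setminus\{o\}$. On a $\rho_0$-path from $o$ to $q$, the first point $p\neq o$ is in $U'$ or is a node of $U$. If $p\in U'$, then invariance under the first factor of $G\times G$ shows that $\rho$ relates all of $U_0$ to $p$, and $p$ to the whole layer of $q$. So $\rho$ contains the class of $(o,q)$. If $p$ and $q$ are both nodes of $U$, the same conclusion follows from (A).

Thus $\rho$ contains every class of apex--node pairs that it meets. Applying this to $\rho^{-1}$, we get the same for node--apex pairs. In the one remaining case, $p$ is a node and $q$ is an apex. Then $\rho$ contains the classes of $(o,p)$ and $(p,q)$, and (B) contradicts our assumption. Hence $\rho\in L$.
\end{proof}

For algebras we need \emph{all} invariant quasiorders to be few in number. We achieve this by adjoining new symmetries, in the manner of G.~Higman, B.~H.~Neumann and H.~Neumann \cite{HNN}.

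A pair $(p,q)$ of distinct points in a configuration is \emph{free} if no edge joins them in either direction. The \emph{pattern} of a path of two edges consists of the labels and directions of these edges. The \emph{type} of a free pair $(p,q)$ consists of the layers of $p$ and $q$ and the set of patterns of all such paths from $p$ to $q$. With $n=|I|+1$ layers and $\ell$ labels, there are at most $n^2\,2^{4\ell^2}$ types.

\begin{lemma}\label{Lem:Extend}
Let $G$ act edge-transitively on a tight configuration $U$. This action extends to an edge-transitive action of a group $G^+\geq G$ on a tight configuration $U^+$, containing $U$ as an induced subgraph, such that free pairs having the same type in $U$ lie in one $G^+$-orbit.
\end{lemma}

\begin{proof}
Let $D$ be the set of quadruples $(p_1,p_2,q_1,q_2)$ in which $(p_1,p_2)$ and $(q_1,q_2)$ are free pairs of the same type. Let $G^+$ be the free product of $G$ and the free group on $D$. In $G^+\times U$, identify $(gm,p)$ with $(g,mp)$ for $m\in G$. This leaves one copy of $U$ for each vertex $gG$ of the Bass--Serre tree. Along each edge $(g,d)$ of the tree, where $d=(p_1,p_2,q_1,q_2)$, glue $(gd,p_i)$ to $(g,q_i)$ for $i=1,2$. Let $U^+$ be the resulting set, with the layers and edges of all the copies.

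Since the gluing follows a tree, no two points of one copy are identified, and the copies containing a point $p$ form a subtree $\mathcal{T}(p)$. If two distinct points both lie in two different copies, they are the glued pair at every tree edge between these copies. Hence
\begin{equation}\label{Eq:Glue}
\text{such a pair is free in both copies and has the same type in both.}
\end{equation}
In particular, the copies are induced subgraphs, and (C1) and (C3) hold in $U^+$. We identify $U$ with the copy at the vertex $G$. The group $G^+$ acts by left multiplication and permutes the copies transitively, so its action is edge-transitive. Each $d\in D$ maps $(p_1,p_2)$ to $(q_1,q_2)$.

For (C2) and tightness, it is enough to show that every square lies in one copy. Let $s_1,s_2,s_3,s_4$ be its points in cyclic order; they are distinct. Neighbouring points have intersecting subtrees. Suppose that $\mathcal{T}(s_1)$ and $\mathcal{T}(s_3)$ are disjoint, and let $C_1\in\mathcal{T}(s_1)$ and $C_3\in\mathcal{T}(s_3)$ be the ends of the shortest path between them. Both $\mathcal{T}(s_2)$ and $\mathcal{T}(s_4)$ contain this path. By \eqref{Eq:Glue}, the pair $(s_2,s_4)$ is free and has the same type in $C_1$ and $C_3$. So $C_1$ contains a point $s_3'$ such that $s_2,s_3',s_4$ has the pattern of $s_2,s_3,s_4$. Then $s_1,s_2,s_3',s_4$ form a square in the tight configuration $C_1$, and an edge joins $s_2$ and $s_4$. This is a contradiction.

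The same argument applies to the other pair of opposite points. Thus the four subtrees intersect pairwise, and so have a common vertex.
\end{proof}

\begin{proposition}\label{Prop:Algebra}
If $K$ has a realisation, then there is a unary algebra $\mathbb{A}$ such that $\Sigma(K)$ has a proper solution in $\Quo(\mathbb{A})$, and $|\Quo(\mathbb{A})|$ is bounded by a computable function of $K$.
\end{proposition}

\begin{proof}
Start from Example~\ref{Exa:Base}, apply Lemma~\ref{Lem:Extend} repeatedly, and take the unions of the resulting sequences of groups and configurations. We obtain a group $G$ acting edge-transitively on a configuration $U$.

The type of a free pair in $U$ is witnessed by finitely many points. So two free pairs of the same type in $U$ have the same type at some finite stage, and lie in one orbit at the next. Therefore $G$ has at most $m=n+2\ell+n^2\,2^{4\ell^2}$ orbits on $U\times U$. For the double $V$, the group $G\times G$ has at most $2m+2n^2$ orbits on $V\times V$.

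Let $\mathbb{A}$ be the algebra on $V$ whose operations are the permutations given by $G\times G$. Its compatible quasiorders are the invariant ones, so there are at most $2^{2m+2n^2}$ of them. They include those of Lemma~\ref{Lem:Double}.
\end{proof}

\section{Proof of the Undecidability Theorem}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Given a finitely presented group $\Gamma$ and a word $w$, compute the signed complex $K$ of Proposition~\ref{Prop:Encode} and a number $N$ exceeding the bounds in Propositions~\ref{Prop:Finite} and~\ref{Prop:Algebra}. List, up to isomorphism, all involution lattices with at most $N$ elements in which $\Sigma(K)$ has a proper solution. This finite list is computable.

If $w\neq1$ in $\Gamma$, then by Proposition~\ref{Prop:Algebra} some member of the list has property (c), and hence property (a). Conversely, if some member has property (a), then $\Sigma(K)$ has a proper solution in some $\Quo(U)$, and $w\neq1$ by Proposition~\ref{Prop:Force}. An algorithm for (a) or for (c) would thus contradict Theorem~\ref{Thm:Groups}(a).

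Likewise, by Propositions~\ref{Prop:Finite} and~\ref{Prop:Force}, some member of the list has property (b) if and only if $w\neq1$ in some finite quotient of $\Gamma$. An algorithm for (b) would contradict Theorem~\ref{Thm:Groups}(b).
\end{proof}

\begin{corollary}
There is a finite involution lattice which is the quasiorder lattice of an algebra, but embeds into $\Quo(U)$ for no finite set $U$.
\end{corollary}

\begin{proof}
Take a finitely presented group that is not residually finite \cite{BS}, and a word $w\neq1$ that is trivial in all its finite quotients. Some member of the above list has property (c), and none has property (b).
\end{proof}

\begin{corollary}
The set of universal Horn sentences valid in all lattices $\Quo(U)$ is undecidable. The set of those valid in $\Quo(U)$ for all finite $U$ is not recursively enumerable.
\end{corollary}

\begin{proof}
Consider the sentence stating that $\Sigma(K)$ implies $e=z$. It holds for all $U$ exactly when $w=1$ in $\Gamma$. It holds for all finite $U$ exactly when $w=1$ in all finite quotients of $\Gamma$. So both sets are undecidable, and the second has a recursively enumerable complement.
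\end{proof}

Theorem~\ref{Thm:Main} excludes any finite list of axioms that can be checked in a finite lattice. For the class of all embeddable involution lattices, infinite first-order lists fail too.

\begin{proposition}
The class of involution lattices embeddable into some $\Quo(U)$ is not closed under ultraproducts. Hence it is not first-order axiomatisable.
\end{proposition}

\begin{proof}
On the set $\{0,1,\ldots,2n\}$, define the quasiorders
\begin{gather*}
a=\Delta\cup\{(i,i+1)\mid i\text{ even}\},\qquad b=\Delta\cup\{(i,i+1)\mid i\text{ odd}\},\\
t_k=\Delta\cup\{(i,l)\mid i\leq k,\ l\geq2n-k\}\qquad(0\leq k<n).
\end{gather*}
Then $a\vee b$ is the usual order. Writing $0$ for the least element, we have $0\neq t_0\leq a\vee b$. Moreover, for $c\in\{a,b\}$ and $k+1<n$,
\[
t_k\wedge c=0\qquad\text{and}\qquad(a\vee b)\wedge(c^*\vee t_k)\leq t_{k+1}.
\]
For the last inequality, consider a path of non-trivial steps in $c^*\cup t_k$ from $i$ to $l>i$. It must use a $t_k$-step. At most one step precedes the first such step, and at most one follows the last. So $i\leq k+1$ and $l\geq2n-k-1$.

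A non-principal ultraproduct of these quasiorder lattices has elements $a,b,t_0,t_1,\ldots$ satisfying the above conditions for all $k$. Suppose that it embeds into $\Quo(U)$. By Remark~\ref{Rem:Factor}, we may assume that $0$ is sent to $\Delta$. Take $(p,q)\in t_0$ with $p\neq q$, and a path $p=p_0,\ldots,p_m=q$ of non-trivial steps in $a\cup b$. By induction, $(p_k,q)\in t_k$ for $k<m$. Then $(p_{m-1},q)$ lies in $t_{m-1}\wedge a$ or in $t_{m-1}\wedge b$, a contradiction.
\end{proof}

We finally return to rough sets. Let $E$ be an equivalence on $U$ with no singleton classes. Let $\mathcal{N}(E)$ be the set of the Nelson algebras $RS(R)$, where $R$ runs through the quasiorders containing $E$, ordered by reverse inclusion.

\begin{corollary}
With the operation $RS(R)\mapsto RS(R^{-1})$, the ordered set $\mathcal{N}(E)$ is an involution lattice. It is undecidable whether a finite involution lattice embeds into some $\mathcal{N}(E)$. This remains so if $U$ is required to be finite.
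\end{corollary}

\begin{proof}
For $R\supseteq E$, we claim that
\[
RS(R)=\{(A,B)\mid A\subseteq B,\ A=A^\DOWN,\ B=B^\UP\}.
\]
Every rough set has this form, since $R$ is reflexive and transitive. Given such a pair, choose a transversal $C$ of $E$ and put $X=A\cup(B\cap C)$. Both $A$ and $B$ are unions of $E$-classes, and $A\subseteq X\subseteq B$. Every class inside $B$ meets $X$, and no class outside $A$ is contained in $X$. Hence $X^\DOWN=A$ and $X^\UP=B$.

By the claim, $R\subseteq S$ implies $RS(S)\subseteq RS(R)$. Conversely, the latter inclusion gives $(S(p),U)\in RS(R)$, and so $R(p)\subseteq S(p)$, for all $p\in U$. Thus $\mathcal{N}(E)\cong\Quo(U/E)$ by Remark~\ref{Rem:Factor}. Using classes of two elements, we obtain every set as $U/E$, and every finite set from a finite $U$. Theorem~\ref{Thm:Main} now applies.
\end{proof}

\end{document}
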